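\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{tikz}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\eps}{\varepsilon}

\title{Pseudoplane arrangements without tetrahedra:\\ Las Vergnas' simplex conjecture fails in rank four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Las Vergnas conjectured in 1980 that every simple oriented matroid has a simplicial tope. This is true in rank at
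most $3$ and for realizable oriented matroids, and it was recently disproved in rank at least $7$. We settle all
remaining ranks by constructing an arrangement of pseudoplanes in projective $3$-space in which every cell has at
least five facets. Hence the conjecture holds exactly in the ranks at most~$3$. The arrangement is close to general
position: any three of its pseudoplanes meet in a single point, and no point lies on more than four.

The main tool replaces a pseudoplane by a thin bundle of pseudoplanes, containing any prescribed wiring diagram in
its cross-section, without creating a tetrahedron. Such bundles let us surround each tetrahedron by cells with at
least six facets, after which all tetrahedra can be contracted to points.
\end{abstract}

\section{Introduction}

\paragraph{Simplicial cells and mutations.}
Every arrangement of pseudolines in the projective plane that is not a pencil has a triangle~\cite{Levi}, and every
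essential arrangement of real hyperplanes has a simplicial cell~\cite{Shannon}. Las Vergnas~\cite{LV} conjectured
the common generalization: every simple oriented matroid of rank $r$ has a tope with exactly $r$ facets. In a
uniform oriented matroid these topes are the places where a mutation is possible. So the conjecture underlies the
study of mutation graphs, of their connectivity~\cite{RS,KM} and of their distances~\cite{Marc}.

Gu and Knauer~\cite{GK} disproved the conjecture in every rank $r\ge7$. They take the parallel connection of two
oriented matroids of rank $4$ along an element that touches no simplicial tope, and then delete this element. There
are no such elements in rank $3$, so this method does not reach below rank $4+4-1=7$.

\paragraph{Rank four.}
Rank $4$ is the first case not covered by Levi's theorem, and it is the one that has received the most attention.
Here the question is whether every arrangement of pseudoplanes in $\RP^3$ has a tetrahedral cell. An essential
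arrangement of $n$ planes has at least $n$ of them~\cite{Shannon}. Roudneff and Sturmfels~\cite{RS} found eight
pseudoplanes with only seven, and Richter-Gebert~\cite{RG} found $4k$ pseudoplanes with $3k+1$. He also constructed
$20$ pseudoplanes one of which touches no tetrahedron; this number was lowered to $17$ by Bokowski and
Rohlfs~\cite{BR} and to $13$ by Hall~\cite{Hall}. On the positive side, a tetrahedron exists in uniform oriented
matroids of rank $4$ with at most $12$ elements~\cite{BR}, in uniform matroid polytopes of rank $4$~\cite{Miyata},
and in Euclidean oriented matroids~\cite{Mandel}.

\paragraph{Results.}
We show that the conjecture already fails in dimension three.

\begin{mainA}
There is an arrangement of pseudoplanes in $\RP^3$ in which every cell has at least five facets. Any three of its
pseudoplanes meet in exactly one point, and no point lies on five of them.
\end{mainA}

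\begin{mainB}
A simple oriented matroid of rank $r$ without a simplicial tope exists if and only if $r\ge4$.
\end{mainB}

The number of facets in Theorem~A is optimal too, since a simple oriented matroid of rank $r\ge3$ always has a tope
with at most $2r-3$ facets (\cite{FTT}, see~\cite{GK}). Our example is not uniform, and the uniform case of rank
$4$ remains open. The example is very large, but no step of the proof uses a computer.

\paragraph{Ideas.}
A tetrahedron with simple vertices can be contracted to a point. Each of its four neighbours then loses a facet, so
nothing is gained if one of them is a triangular prism. We therefore aim at an arrangement in which all neighbours
of tetrahedra have at least six facets. The difficulty is that the pseudoplanes added for this purpose usually
create new tetrahedra.

We add pseudoplanes only by replacing one pseudoplane $X$ with a thin \emph{bundle}. Whether this creates a
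tetrahedron can be read from a picture on $X$. No tetrahedron is created if some other pseudoplanes cut out a
suitable wiring diagram on $X$; we call such a set of pseudoplanes a \emph{capsule}. Moreover, the new bundle can be
made to contain a capsule of any prescribed type. With these bundles, each tetrahedron can be prepared for
contraction at the cost of at most eight capsules of one fixed type.

This alone would be circular, because producing a capsule consumes a larger one. The way out is that one large
capsule can serve any number of bundles, provided that we allow points on four pseudoplanes. Each of these bundles
costs a bounded number of tetrahedra, and the bound does not depend on how many small capsules the bundle contains.
So the capsules can be made to outnumber the tetrahedra.

Destroying tetrahedra by nearly parallel copies of pseudoplanes is in the spirit of~\cite{RG,BR}. The six
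pseudoplanes at the centre of our \emph{site} (Section~\ref{sec:patches}) form the configuration with which
Liu~\cite{Liu} blocks flips in his counterexample to the extension space conjecture. Our planar pictures are also
related to two-coloured pseudoline arrangements without bichromatic triangles, a problem studied in~\cite{AKL} and
recently settled in~\cite{Bichromatic}; we use no result of these papers. To our knowledge, the bundles with
prescribed cross-section, the isolation of a tetrahedron and the sharing of a capsule are new.

\paragraph{Organization.}
Part~\ref{part:bundles} constructs bundles that create no tetrahedra. Section~\ref{sec:prelim} reduces this to a
planar problem, Sections~\ref{sec:patches} and~\ref{sec:ribbons} solve it locally and along a strip, and
Section~\ref{sec:models} assembles the two bundles that we need. Part~\ref{part:removal} isolates a tetrahedron
(Section~\ref{sec:isolate}), produces the capsules (Section~\ref{sec:supply}) and proves the theorems
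(Section~\ref{sec:proof}). Open problems are in Section~\ref{sec:remarks}.

\part{Bundles without tetrahedra}\label{part:bundles}

\section{Arrangements, bundles and capsules}\label{sec:prelim}

All curves and surfaces are tame, and to \emph{cross} means to meet transversally. An \emph{arrangement} is a finite
set of pseudoplanes in $\RP^3$, called \emph{planes}, such that any two cross in a pseudoline, any three cross in
exactly one point, and no point lies on all of them. It represents a simple oriented matroid of rank $4$, and its
cells correspond to the pairs of opposite topes~\cite[Ch.~5]{BLSWZ}. A \emph{multiple point} is a point on more than
three planes. A \emph{tetrahedron} is a cell with four facets. It remains a cell when planes that carry none of its
facets are deleted.

\subsection{Replacing a plane by a bundle}

Let $X$ be a plane without multiple points. The traces of the other planes on $X$ form a simple arrangement of
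pseudolines, which we call the \emph{walls}. A thin neighbourhood of $X$ lifts in $S^3$ to
$\widetilde X\times[-1,1]$, where $\widetilde X$ is the sphere covering $X$. We choose this product structure so
that all other planes are \emph{vertical}, that is, unions of fibres. The graph of an odd function
$\widetilde X\to(-1,1)$ is then a pseudoplane, which we call a \emph{sheet}.

\begin{definition}
A \emph{bundle} is a finite set of sheets such that any two cross over a pseudoline of $X$, their \emph{crease}, any
three cross over exactly one point, their \emph{node}, and no four have a common point. It \emph{fits} the walls if
every crease crosses every wall exactly once and no node lies on a wall. Creases and walls are both called
\emph{strands}.
\end{definition}

The functions of a bundle may be multiplied by a common positive constant, so bundles can be taken arbitrarily thin.
Replacing $X$ by a fitting bundle gives an arrangement again. A new multiple point arises only where a crease passes
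through the crossing of two walls.

A cell of the new arrangement is \emph{inner} if it lies between two sheets, and \emph{outer} otherwise. The outer
cells are the old cells, slightly deformed. They keep their facets, except that a facet on $X$ is replaced by one or
more facets on sheets that are outermost there. The bundle is \emph{clean} if no inner cell is a tetrahedron. This
gives the following lemma.

\begin{lemma}\label{lem:outer}
Every outer tetrahedron comes from an old tetrahedron. After a clean replacement these are the only tetrahedra, and
a sheet that is nowhere highest carries no facet of a tetrahedron.\qed
\end{lemma}

Here we use that the functions are odd, so a sheet that is nowhere highest is also nowhere lowest. The three creases
through a node form six \emph{rays} leaving it.

\begin{lemma}[planar criterion]\label{lem:criterion}
A fitting bundle is clean if the following conditions hold.
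\begin{enumerate}
\item[(a)] No face of the arrangement of walls contains two nodes.
\item[(b)] No wall is the first wall met by three rays from the same node.
\item[(c)] For every crease $\ell$, every triangular face of the arrangement formed by $\ell$ and the walls that has
a side on $\ell$ contains a node of $\ell$ in the interior of this side.
\end{enumerate}
\end{lemma}
\begin{proof}
An inner tetrahedron lies over one face of the walls and has at least two facets on sheets. If it has four, its
vertices lie over four nodes, contrary to (a). If it has three, their common vertex lies over a node, and the three
edges at this vertex end on the same wall, contrary to (b). If it has two, it lies over a triangle as in (c). The
third sheet at the node then cuts an edge of the tetrahedron, which is impossible.
\end{proof}

\subsection{Wiring diagrams and capsules}

A \emph{wiring diagram} consists of $k\ge2$ wires, numbered $1,\dots,k$ from top to bottom at the left end, any two
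of which cross exactly once and no three of which meet.

\begin{definition}
Let $D$ be a wiring diagram. A set $C$ of planes is a \emph{capsule of type $D$ on} a plane $Y\notin C$ if the
traces of $C$ on $Y$ lie in a M\"obius band with the following properties. The trace of every other plane crosses
the band in one arc, and these arcs are pairwise disjoint. All crossings among the traces of $C$ lie in one of the
rectangles between consecutive arcs, the \emph{zone}, and there the traces form $D$, up to homeomorphism.
\end{definition}

We call the planes of $C$ by the numbers of their wires.

\begin{lemma}\label{lem:movie}
For every wiring diagram $D$ there is a bundle over $\RP^2$ whose creases run monotonically along a M\"obius band
and whose sheets form $D$ over some arc across the band. The order of the creases changes only by \emph{swaps}, at
which two adjacent creases cross, and by nodes, at which three adjacent creases cross.
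\end{lemma}
\begin{proof}
Let $D'$ be $D$ rotated by a half-turn. Every triple of wires has opposite orientations in $D$ and $D'$. Any two
wiring diagrams with $k$ wires are joined by commutations and at most $\binom k3$ braid moves~\cite[Thm.~9]{GMS}. A
braid move reverses the orientation of one triple, so such a sequence from $D$ to $D'$ uses every triple exactly
once.

Interpolate the sequence by Lipschitz functions $f_a(x,y)$, where $x\in[0,1]$ is the time and $f_a(x,\cdot)$ is the
wire $a$. Since $f_a(1,y)=-f_a(0,-y)$, they define sheets over a M\"obius band. These are disjoint over its
boundary, and we extend them disjointly over the complementary disc. Commutations give swaps, and braid moves give
nodes.
\end{proof}

We may squeeze this bundle along a generic pseudoline of a plane $X$, with all swaps and nodes near one point. It
then becomes a capsule of type $D$ on every other plane. In general it is not clean.

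\section{The local pictures}\label{sec:patches}

A \emph{lane} consists of two walls that run side by side and of one or more creases between them. It is
\emph{single} if it holds one crease. We draw creases in lanes throughout, and we let strands cross only inside
small discs of the following five kinds, which we call \emph{patches}.

\begin{enumerate}
\item[(P1)] Two walls cross.
\item[(P2)] A lane is crossed by a wall or by another lane, each strand of the one crossing each strand of the other
once. If a lane with two creases crosses a single lane, we also allow the three creases to meet in a node inside the
central quadrilateral.
\item[(P3)] A \emph{fork}. Let a lane have walls $u,v$, and let its creases be divided into an upper part $U$ and a
lower part $L$. A wall $w$ comes from above and crosses $u$ and $U$. A wall $w'$ comes from below and crosses $v$
and $L$. Then $w$ and $w'$ cross. The order of the strands changes as
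\[
(w,u,U,L,v,w')\longrightarrow(u,U,w',w,L,v),
\]
so one lane becomes two. Read backwards, a fork merges two lanes.
\item[(P4)] A \emph{site}, where three single lanes pass through a node. Up to homeomorphism, the crease $\ell_i$
and the walls $n_i,w_i$ of the $i$-th lane are as follows.
\[
\begin{array}{c|ccc}
i&n_i&\ell_i&w_i\\\hline
1&y=-1&y=0&y=5\\
2&x=-1&x=0&x=5\\
3&x+y=1&x+y=0&x+y=-5
\end{array}
\]
A site may include a \emph{release} (Figure~\ref{fig:site}). In that case there is a further wall $s$, the line
$y=6$. The wall $w_1$ comes from the left along $y=5$, goes down from $(4,5)$ to $(4,-2)$, and continues to the
right along $y=-2$.
\item[(P5)] Two walls cross a single lane, and they cross each other at a point of its crease.
\end{enumerate}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=0.32cm,y=0.32cm,font=\scriptsize]
\fill[black!12] (-1,-1)--(2,-1)--(-1,2)--cycle;
\draw[blue,dashed,thick] (-12,0)--(8,0) node[right]{$\ell_1$};
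\draw[blue,dashed,thick] (0,-11)--(0,8) node[above]{$\ell_2$};
\draw[blue,dashed,thick] (-8,8)--(8,-8) node[right]{$\ell_3$};
\draw (8,-1)--(-12,-1) node[left]{$n_1$};
\draw (-1,8)--(-1,-11) node[below]{$n_2$};
\draw (8,-7)--(-7,8) node[above]{$n_3$};
\draw (5,-11)--(5,8) node[above]{$w_2$};
\draw (-12,7)--(6,-11) node[below right]{$w_3$};
\draw[very thick] (8,-2)--(4,-2)--(4,5)--(-12,5) node[left]{$w_1$};
\draw (-12,6)--(8,6) node[right]{$s$};
\end{tikzpicture}
\caption{A site with a release. Creases are dashed. The wall $w_1$ crosses its own crease $\ell_1$ and the opposite
wall $n_1$, and $s$ takes its place in the lane.}\label{fig:site}
\end{figure}

A release changes the order along the first lane from $(s,w_1,\ell_1,n_1)$ to $(s,\ell_1,n_1,w_1)$ and has no other
effect outside the patch. By symmetry, wherever three single lanes pass through a node we can draw a site that
releases either wall of any one of them, in either direction.

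\begin{lemma}\label{lem:patches}
A fitting bundle is clean if all crossings of strands lie in pairwise disjoint patches.
\end{lemma}
\begin{proof}
We check the conditions of Lemma~\ref{lem:criterion}. A node lies alone in the quadrilateral of (P2) or in the
triangle $n_1n_2n_3$ of a site. The sides of these faces receive $2,1,2,1$ and $2,2,2$ rays, respectively. This
gives (a) and (b).

For (c), let a triangular face be bounded by a crease $\ell$ and walls $u,v$. In every patch, a wall that crosses a
crease also crosses another wall before and after doing so. Hence the point $u\cap v$ lies both in the patch of
$\ell\cap u$ and in that of $\ell\cap v$, and these are the same patch. It is not of kind (P2), where the walls that
cross $\ell$ do not cross each other. It is not of kind (P3) or (P5), where only one point of $\ell$ lies on walls.
So it is a site.

For a site with a release, the following table lists the walls in their order along each crease. Between two
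consecutive walls it gives, in brackets, a wall that cuts the triangle which they form with the crease. A bullet
marks the node, and a dash means that the two walls do not cross in the patch.
\begin{center}
\begin{tabular}{cl}\toprule
$\ell_1$&$w_3\ [n_1]\ n_2\ \bullet\ n_3\ [n_2]\ w_1\ [n_1]\ w_2$\\
$\ell_2$&$w_3\ [n_2]\ n_1\ \bullet\ n_3\ [n_2]\ w_1\ -\ s$\\
$\ell_3$&$w_2\ [n_3]\ n_1\ \bullet\ n_2\ [n_3]\ w_1\ -\ s$\\\bottomrule
\end{tabular}
\end{center}
Without a release, $s$ is absent and the first row ends with $n_3\,[n_1]\,w_2$. In both cases the only triangular
face on each crease has the node on its side.
\end{proof}

\section{Walls along a ribbon}\label{sec:ribbons}

A \emph{ribbon} is a strip along which strands run from left to right. Different lanes of a ribbon will have
different walls, and a wall that belongs to no lane is \emph{idle}. We use the following \emph{moves}:
\begin{itemize}
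\item an idle wall crosses an adjacent wall, and takes over its role if that wall belongs to a lane;
\item an idle wall crosses an adjacent lane;
\item a fork, or a fork read backwards;
\item a release in a single lane, with $s$ idle.
\end{itemize}
A release needs a node on the crease concerned. These nodes will be provided later by strands that cross the
ribbon.

\begin{lemma}[schedules]\label{lem:schedule}
Let creases run along a ribbon and change their order by a given sequence of swaps and nodes. Then one can add walls
such that:
\begin{enumerate}
\item[(a)] every wall crosses every other strand of the ribbon exactly once;
\item[(b)] at each end of the ribbon, all creases lie in one lane;
\item[(c)] every swap is a crossing of two single lanes, every node lies in a patch \textup{(P2)}, and all other
crossings belong to moves;
\item[(d)] all lanes are single, except during initial forks, final merges, and an interval around each node; these
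periods contain no release and no swap.
\end{enumerate}
\end{lemma}
We call such a system of walls a \emph{schedule}.
\begin{proof}
A wall is \emph{falling} if it starts above the creases and \emph{rising} if it starts below them. Walls of either
kind are taken into use from the inside out, and the next unused one is called \emph{fresh}. We only make a crossing
that involves a wall if the two strands are still in their initial order. So no wall crosses a strand twice. A fresh
falling wall may cross every strand in use downwards, and a fresh rising wall may cross every such strand upwards.
At the end we omit the unused walls.

We start with one lane and split it into single lanes by forks with fresh walls.

\emph{Replacing a wall.} Either wall of a single lane can be replaced by a fresh wall of either kind, the old wall
becoming idle on its own side of the lane. By symmetry consider the upper wall. A fresh falling wall simply comes
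down and crosses it. To install a fresh rising wall, first install a fresh falling wall $w$. Then bring the rising
wall up across the lane, so that it lies directly above $w$. Release $w$, and send it below all lanes.

\emph{Prescribing the kinds.} Suppose that all lanes are single. We can reach a state in which each lane wall has a
prescribed kind, all idle falling walls in use lie below the lanes, all idle rising walls in use lie above them, and
any two lane walls of the same kind are in their initial order. This takes three steps.
\begin{enumerate}
\item Replace all lane walls by rising walls. Then send the used falling walls below all lanes, the lowest first.
\item Replace all lane walls by falling walls, proceeding from bottom to top. These walls are then in their initial
order. Send the used rising walls above all lanes, the highest first.
\item Proceeding from top to bottom, install rising walls where they are prescribed. These are in their initial
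order too. Send the displaced falling walls below all lanes, the lowest first. This is allowed, since each of them
is in its initial order with the falling lane walls below it.
\end{enumerate}
We write $FR$ for a lane whose upper wall is falling and whose lower wall is rising, and similarly $FF$, $RF$, $RR$.

\emph{Swaps and nodes.} Before a swap, prescribe $FF$ and $RR$ for the two lanes, from top to bottom. They may then
cross. Before a node, prescribe $FF$, $RF$, $RR$ for the three lanes. Merge the first two into a lane $FF$, and let
the falling wall that becomes idle cross the third lane. Now cross the two remaining lanes as in (P2), with the
node. Then split the lane with two creases by a fork with fresh walls.

\emph{The end.} Prescribe $RF$ for all lanes. Merge them one by one from the top, each time sending the falling wall
that becomes idle below all lanes. All crossings between walls of the same kind that this requires are allowed, by
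the choice of the state. Now the rising walls lie above the creases and the falling walls below them. Finally make
the missing crossings among the rising walls and among the falling walls.
\end{proof}

A ribbon with only one crease $\ell$ has a schedule with three walls and three releases:
\begin{equation}\label{eq:three}
(a,b,\ell,c)\longrightarrow(a,\ell,c,b)\longrightarrow(c,a,\ell,b)\longrightarrow(c,\ell,b,a).
\end{equation}

\section{Two models}\label{sec:models}

\subsection{Carrying a model by a capsule}

\begin{definition}
A \emph{model} consists of a bundle over $\RP^2$, a simple arrangement of pseudolines (the walls) that it fits, a
line $\ell_\infty$, and a point $q\in\ell_\infty$ outside all lanes and walls. We require that all crossings of
strands lie in disjoint patches (P1)--(P4), and that $\ell_\infty$ avoids the patches and crosses every strand once.
Removing a small disc around $q$ and cutting along $\ell_\infty$ turns the walls into a wiring diagram, the
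\emph{support} of the model.
\end{definition}

Let $C$ be a capsule on $X$ whose type is the support of a model. Identify its band with the complement of the disc
around $q$, so that the traces of $C$ become the walls of the model and all other traces become parallel copies of
$\ell_\infty$. This transfers the bundle to $X$. We say that it is \emph{carried by} $C$.

Outside the band its sheets are disjoint. The complement of the band lifts to two discs of $\widetilde X$, over
which the sheets have opposite orders. One of these is the order at (a fixed lift of) $q$. By negating all
functions we can choose which.

\begin{lemma}\label{lem:carry}
Let $X$ be a plane without multiple points, and replace it by a bundle carried by a capsule $C$. Let $C'$ be a set
of planes disjoint from $C\cup\{X\}$.
\begin{enumerate}
\item[(a)] The bundle is clean and creates no multiple point.
\item[(b)] If $C'$ is a capsule on a plane $Y\ne X$, it remains one, with the same band.
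\item[(c)] If $C'$ is a capsule on $X$, it is a capsule on every sheet.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The walls outside $C$ add only patches (P1) and (P2), so Lemma~\ref{lem:patches} applies.

(b) Let $\sigma$ be the segment of $X\cap Y$ from its first to its last crossing with another wall of $C$, taken in
the band of $C$ if $Y\notin C$ and in the zone if $Y\in C$. All creases meet $X\cap Y$ inside $\sigma$, and $\sigma$
meets no plane of $C'$. The arc of $X\cap Y$ across the band of $C'$ meets planes of $C'$ and contains no endpoint
of $\sigma$. So it is disjoint from $\sigma$, and the sheets cross this band in disjoint arcs.

(c) Neither band contains a crossing of two walls that do not belong to its capsule. So, after narrowing them, the
two bands cross in a rectangle in which the strands of each run in parallel. The new walls on a sheet are creases.
They cross the band of $C'$ in disjoint arcs, each between two consecutive walls of $C$.
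\end{proof}

\subsection{The linear model}

Any $r\ge11$ generic linear forms on $\mathbb R^3$ define a bundle whose creases are straight lines. Every crease
contains $r-2\ge9$ nodes, and every node lies on three creases. By Hall's marriage theorem,
\begin{equation}\label{eq:hall}
\text{every crease can be given three of its nodes, no node being given twice.}
\end{equation}

\begin{proposition}\label{prop:linear}
There is a model $\M_0$ with the following properties.
\begin{enumerate}
\item[(a)] The zero function is one of its sheets, and it is the highest sheet at $q$.
\item[(b)] At $\ell_\infty$, the wires $1$ and $2$ of the support bound a lane that holds a crease of the zero sheet.
\item[(c)] One of its sheets is nowhere highest.
\end{enumerate}
\end{proposition}
\begin{proof}
Take eleven generic linear forms, one of them in the interior of the convex hull of the others. This gives (c).
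Choose a generic line $\ell_\infty$, and on it a point where the largest form changes, say from $h_0$ to $h_1$. Put
$q$ just before this point, and subtract $h_0$ from all forms. This gives (a).

In a narrow ribbon around each crease, cut open at $\ell_\infty$, draw three walls according to~\eqref{eq:three}.
Make every node a site, and perform the releases at the nodes assigned by~\eqref{eq:hall}. The order of the strands
is reversed along each ribbon, so every wall closes up to a pseudoline. Since any two ribbons cross once, every wall
crosses every other strand once. For the crease $h_0=h_1$ let the wall $c$ face $q$. This gives (b).
\end{proof}

\subsection{A model with a prescribed cross-section}

\begin{proposition}\label{prop:payload}
For every wiring diagram $D$ with $k$ wires there is a model $\M(D)$ whose sheets are divided into $k$
\emph{payload} sheets and a set of \emph{helpers}, such that:
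\begin{enumerate}
\item[(a)] at $q$ the payload lies above all helpers, and its wire $1$ is highest;
\item[(b)] over $\ell_\infty$ the payload forms $D$; there the creases within the payload make up one lane, and the
$k$ creases between each helper and the payload make up one lane;
\item[(c)] some line $m\ne\ell_\infty$ through $q$ avoids the patches, crosses every strand once, and meets only
single lanes.
\end{enumerate}
\end{proposition}
\begin{proof}
Use affine coordinates $(x,y)$ with $\ell_\infty$ at infinity, and let $q\in\ell_\infty$ be generic. Let
$f_1,\dots,f_k$ be the bundle of Lemma~\ref{lem:movie}. It has $K=\binom k2$ creases. Fix a schedule for them, with
at most $p$ releases, where $p\ge1$. Choose $\rho\ge1$ such that any $k$ creases that swap according to a wiring
diagram have a schedule with at most $\rho$ releases. The band of the payload will follow the $x$-axis; in a large
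bounded region it is the strip $0\le y\le(K+1)\delta$, with $\delta>0$ small.

\emph{The helpers.} Put $J=2\rho(K+1)$. Choose heights $y_1<\dots<y_J$, with $2\rho$ of them in each interval
$(i\delta,(i+1)\delta)$, $0\le i\le K$. For $1\le t\le p$ and $b\in\{0,1\}^J$ call the line
\[
x=t+\sum_{j=1}^J b_j2^j(y-y_j)
\]
a \emph{road}. Two roads with the same $t$ that differ only in $b_j$ cross at height $y_j$. We give this crossing to
the one of the two with $\sum_ib_i\equiv j\pmod 2$. Every road thus owns $\rho$ crossings in each of the $K+1$
intervals of heights.

For each road take as a helper a linear form that vanishes on it and is negative at $q$. Choose the coefficients of
$x$ in these forms to be distinct and independent of $\delta$. Then no road and no line on which two helpers agree
is horizontal. As $\delta\to0$, the parts of all these lines inside the strip shrink to finitely many points, among
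them $x=1,\dots,p$.

For small $\delta$ we can therefore time the payload and its schedule as follows. Near each of these points all
lanes are single, and the creases are horizontal at the heights $\delta,\dots,K\delta$. The $t$-th release is due
near $x=t$, and all other moves, swaps and nodes take place away from these points. Fix such a $\delta$, and perturb
the helpers slightly so that they are generic. Let $m$ be a generic line through $q$ that crosses the strip where
its lanes are single and its strands are parallel.

\emph{The creases.} For small $\eps>0$, the helpers and the payload $\eps f_1,\dots,\eps f_k$ form a bundle. After
negating the payload if necessary, (a) holds. The creases lie in ribbons of three kinds:
\begin{itemize}
\item the strip, which contains the creases of the payload;
\item a narrow ribbon around the road of each helper $h$, which contains the $k$ creases $h=\eps f_a$; these swap
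according to a wiring diagram, with one swap at each of the heights $\delta,\dots,K\delta$;
\item a narrow ribbon around each crease $h=h'$ of two helpers.
\end{itemize}
Besides the nodes within the payload, there is one node $(a,b,h)$ wherever a road crosses a crease of the payload,
there are $k$ nodes $(a,h,h')$ near each crossing of two roads, and there are the nodes of three helpers.

\emph{The walls.} Draw a schedule in every ribbon. In the strip use the schedule fixed above, and perform its $t$-th
release at a node $(a,b,h)$ near $x=t$. Along the road of $h$ use a schedule with at most $\rho$ releases. Perform
them at successive crossings owned by this road, each at the node $(a,h,h')$ on the crease concerned. There are
enough such crossings before the first swap, between any two swaps, and after the last one. Put the initial forks
and final merges of this schedule close to $\ell_\infty$, beyond $m$ and beyond all crossings with other ribbons.
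For the creases of two helpers use~\eqref{eq:three} and~\eqref{eq:hall}; there are at least $2^J\ge16$ helpers. No
node is used for two releases.

Draw all single lanes very narrow, all idle walls in general position, and all other moves away from $m$ and from
the strands of other ribbons. Three single lanes pass through each node that involves a helper, and we make it a
site. All remaining crossings between different ribbons are of kind (P1) or (P2). The walls close up to pseudolines.
They cross the strands of their own ribbon once by Lemma~\ref{lem:schedule}(a), and the strands of any other ribbon
once because the two ribbons cross once. So we have a model. Lemma~\ref{lem:schedule}(b) gives (b), and (c) holds by
construction.
\end{proof}

\begin{corollary}\label{cor:capsule}
If $X$ is replaced by $\M(D)$, carried by a capsule $C$, then the payload is a capsule of type $D$ on every old
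plane $Y\notin C\cup\{X\}$.
\end{corollary}
\begin{proof}
On $Y$, the traces of the sheets are the graphs of their functions along $X\cap Y$, and this line crosses the model
parallel to $\ell_\infty$. Take a narrow band around the traces of the payload. The old planes cross it in disjoint
vertical arcs. By Proposition~\ref{prop:payload}(b), each helper crosses it between two consecutive vertical arcs,
and different helpers use different gaps. All crossings within the payload lie in one further gap.
\end{proof}

From now on, $E$ denotes the support of $\M_0$, and $E^+$ denotes the support of $\M(E)$.

\part{Removing the tetrahedra}\label{part:removal}

\section{Isolating a tetrahedron}\label{sec:isolate}

A tetrahedron is \emph{isolated} if each of the four cells that share a facet with it has at least six facets and
shares a facet with no other tetrahedron. To isolate a tetrahedron we put a capsule on each of its four planes, and
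let this capsule carry a bundle on the next plane, in cyclic order.

\begin{proposition}\label{prop:isolate}
Let $T$ be a tetrahedron whose planes $X_0,\dots,X_3$ contain no multiple point and carry no facet of another
tetrahedron. Let $A_0,\dots,A_3$ be pairwise disjoint sets of other planes, $A_i$ a capsule of type $E^+$ on $X_i$.
Then the four planes $X_i$ can be replaced by arbitrarily thin bundles so that:
\begin{enumerate}
\item[(a)] the result is an arrangement without new multiple points;
\item[(b)] every tetrahedron comes from an old one;
\item[(c)] $T$ becomes an isolated tetrahedron;
\item[(d)] every capsule on a plane other than the $X_i$ that avoids all $A_i$ and $X_i$ remains a capsule.
\end{enumerate}
\end{proposition}
\begin{proof}
Indices are taken modulo $4$. Choose compatible neighbourhoods of the $X_i$, with heights $z_i$: where two of them
overlap, $z_i$ is constant on the fibres over $X_j$. Lift $T$ to $S^3$, and let it lie on the sides $z_i>0$.

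\emph{The bundles.} Let $S_i$ be the bundle $\M(E)$ on $X_i$ carried by $A_i$, and let $C_i$ be its payload. Choose
the sign so that the wire $1$ of $C_i$, which we call $t_i$, is highest over the facet of $T$. The creases of $S_i$
cross each wall $X_j$ in parallel. So we may assume that the functions of $S_i$ do not depend on $z_j$ near $X_j$.
In other words, $S_i$ is vertical over the other three planes.

By Corollary~\ref{cor:capsule}, $C_{i-1}$ is a capsule of type $E$ on $X_i$. Let $R_i$ be the bundle $\M_0$ on $X_i$
carried by it, with the zero sheet highest over the facet of $T$. Its creases run along $X_{i-1}$ and cross the
walls $X_{i+1}$ and $X_{i+2}$ in parallel. So we may assume that $R_i$ is vertical over $X_{i+1}$ and $X_{i+2}$.

Let $R_i^*$ be the set of nonzero sheets of $R_i$. Multiply all $S_i$ by a small constant $\eps$, and replace $X_i$ by
\[
\Sigma_i=R_i^*\cup S_i .
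\]
Thus $S_i$ replaces the zero sheet of $R_i$. Scaling $S_{i-1}$ only squeezes the band in which $R_i$ is drawn, in
the direction $z_{i-1}$, on which $S_i$ does not depend there. So one $\eps$ works for all four indices.

Fix $j$, and let $\A_j$ consist of all the resulting planes except those of $R_j^*$. It arises from the old
arrangement by seven successive replacements, with the bundles
\[
S_j,\quad R_{j+1},\quad S_{j+1},\quad R_{j+2},\quad S_{j+2},\quad R_{j+3},\quad S_{j+3}.
\]
Indeed, when the turn of $X_i$ comes, all sheets already present are vertical over $X_i$. By
Lemma~\ref{lem:carry} and Corollary~\ref{cor:capsule}, each of the seven bundles is carried by a capsule at the
moment when it is inserted. So $\A_j$ is an arrangement with no new multiple point and no new tetrahedron.

\emph{(a) and (d).} Any three planes belong to some $\A_j$, so we have an arrangement. Four planes with a common
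point also belong to some $\A_j$, because the four $X_i$ have no common point. This gives (a). For (d), any two
planes belong to some $\A_j$, so by Lemma~\ref{lem:carry}(b) the band of the capsule receives no new crossing.

\emph{(b)} Consider the four planes of a tetrahedron. If they avoid some $R_j^*$, it is a tetrahedron of $\A_j$, and
so it comes from an old one. Otherwise there is one of them in each $\Sigma_i$. Delete all other sheets. What
remains is a small deformation of the old arrangement, so the tetrahedron comes from $T$.

\emph{(c)} The cell $T$ is now bounded by $t_0,\dots,t_3$. Let $N$ be its neighbour across $t_i$. Three edges of $N$
leave the corners of the common facet, in the direction of decreasing $z_i$.

The bundles $\Sigma_{i-1}$ and $\Sigma_{i-2}$ are vertical over $X_i$. So the edge on $t_{i-1}\cap t_{i-2}$ ends on
a second sheet of $\Sigma_i$. The edge on $t_{i+1}\cap t_{i+2}$ enters the lane between the wires $1$ and $2$ of
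$C_i$. By Proposition~\ref{prop:linear}(b), a sheet of $R_{i+1}^*$ crosses $t_{i+1}$ inside this lane, and the edge
ends on that sheet. These two planes and $t_0,\dots,t_3$ carry six different facets of $N$.

Finally, $N$ lies between two sheets of $\Sigma_i$, hence in a thin neighbourhood of $X_i$. By our assumptions, no
other tetrahedron meets this neighbourhood.
\end{proof}

\section{A supply of capsules}\label{sec:supply}

\begin{proposition}\label{prop:supply}
There is an arrangement with a set of \emph{frozen} planes and two families $\mathcal S_1,\mathcal S_2$ of sets of
frozen planes, all pairwise disjoint, such that:
\begin{enumerate}
\item[(a)] every multiple point lies on exactly four planes, all of them frozen;
\item[(b)] no frozen plane carries a facet of a tetrahedron;
\item[(c)] for every plane $Y$ that is not frozen there is an $i$ such that all members of $\mathcal S_i$ are
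capsules of type $E^+$ on $Y$;
\item[(d)] $|\mathcal S_1|,|\mathcal S_2|\ge8\tau$, where $\tau$ is the number of tetrahedra.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $D$ be the following wiring diagram. Its wires form $66$ consecutive blocks. First the wires inside each block
cross, according to $E$ in one block and according to $E^+$ in the other $65$. Then the blocks cross each other as
wholes. In a capsule of type $D$, every block is a capsule of its own type. Let $G$ be the support of $\M(D)$.

\emph{The initial arrangement.} Start with five flat planes $U,W_1,W_2,Q_1,Q_2$ in general position. Using
Lemma~\ref{lem:movie} along generic lines, replace $U,W_1,W_2$ by very thin bundles with the diagrams $E,G,G$. We
keep the names $U,W_1,W_2$ for these bundles. All three are capsules on $Q_1$ and on $Q_2$.

Identify the band of $W_i$ on $Q_i$ with that of the model $\M(D)$. Take a generic line of $Q_i$ through the small
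disc that contains the crossings of $W_i$, and adjust it inside the band so that it follows the line $m$ of
Proposition~\ref{prop:payload}(c). Call the resulting pseudoline $m_i$.

Let $n$ be large. For $i=1$ and then $i=2$, replace $Q_i$ by $n$ sheets, the \emph{carriers}, as follows. Choose
topological coordinates $(x_0:x_1:x_2)$ on $Q_i$ in which $m_i$ is the line $x_0=0$, the walls near it have the form
$x_1:x_2=\text{const}$, and $(0:0:1)$ lies outside all walls and bands. The carriers are the graphs of
\[
tx_0+t^2x_1+t^3x_2
\]
for $n$ distinct, very small values $t>0$. Their creases are close to $m_i$, and their nodes are close to $(0:0:1)$.

\emph{Counting tetrahedra.} Let $\omega$ be the number of walls on $Q_i$. The carriers form a cyclic arrangement of
planes, which has $n$ tetrahedra. Their traces on a wall form a cyclic arrangement of lines, which has $n$
triangles. So at most $n$ inner tetrahedra have four facets on carriers. If an inner tetrahedron has three, its
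fourth facet is such a triangle on one of the two walls next to $(0:0:1)$. There are at most $2n$ of these. If it
has two, its other two planes are consecutive along $m_i$, and in the cyclic wiring diagram on one of them the two
carriers have a crossing that is the first on both wires or the last on both. There are two such crossings, so there
are at most $2\omega$ of these tetrahedra.

Thus the replacement adds at most $3n+2\omega$ tetrahedra. For $Q_1$ the number $\omega$ is independent of $n$, and
for $Q_2$ it is $n$ plus a constant. Hence
\begin{equation}\label{eq:count}
\tau\le8n+c,
\end{equation}
where $c$ does not depend on $n$. All further replacements will be clean.

\emph{Processing a carrier.} We treat the $2n$ carriers one at a time, alternating between those of $Q_1$ and those
of $Q_2$. Let $Q$ be a carrier of $Q_i$. First replace $Q$ by $\M_0$, carried by a capsule of type $E$. For the
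first carrier this capsule is $U$. Later it is the block of type $E$ produced in the preceding step. Let $X$ be the
sheet of $\M_0$ that is nowhere highest. By Lemma~\ref{lem:outer}, it carries no facet of a tetrahedron. Next
replace $X$ by $\M(D)$, drawn in the band of $W_i$, and declare the sheets of this bundle frozen.

The second replacement needs an adjustment, since $W_i$ is not quite a capsule on $X$. The other carriers of $Q_i$,
and the planes that have replaced them, cross its band parallel to $m$. All other walls outside $W_i$ cross it
parallel to $\ell_\infty$. Along $m$ every lane is single. Each earlier frozen bundle on a carrier of $Q_i$
therefore has exactly one crease in each of these lanes, and this crease appears on $X$ as a crossing of two walls
inside the lane. There are no further crossings of walls outside $W_i$ in the band: all other bundles inserted so
far have created none, by the proof of Lemma~\ref{lem:carry}(b),(c).

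We move each crease of $\M(D)$ inside its lane so that it passes through all these crossings. They become patches
(P5), and the bundle is clean by Lemma~\ref{lem:patches}. Each new multiple point lies on two sheets of the new
frozen bundle and two sheets of an earlier one. So (a) holds, and (b) follows from Lemma~\ref{lem:outer}.

\emph{The capsules.} Say that a plane is of \emph{class $i$} if it belongs to $W_i$ or has arisen from $Q_i$ by
replacements. Every plane not of class $i$ crosses the band of $W_i$ parallel to $\ell_\infty$. By the proof of
Corollary~\ref{cor:capsule}, the new payload is a capsule of type $D$ on each such plane. Put its $65$ blocks of
type $E^+$ into $\mathcal S_i$, and keep its block of type $E$ for the next step.

These blocks remain capsules on all planes that are neither frozen nor of class $i$. For the replacements by $\M_0$
this is Lemma~\ref{lem:carry}. Consider a replacement by $\M(D)$ in the band of $W_j$, and a plane $Y$ that is not
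frozen. The proof of Lemma~\ref{lem:carry}(b) uses only that the segment $\sigma$ meets no plane of the capsule. If
$Y\notin W_j$, then $\sigma$ is crossed only by planes of $W_j$. If $Y\in W_j$, it is crossed only by planes of
class $j$, while the capsules that we need on $Y$ are of class $3-j$. So the proof applies. No plane is of both
classes, and (c) follows.

At the end $|\mathcal S_1|=|\mathcal S_2|=65n$. By~\eqref{eq:count}, condition (d) holds as soon as $n\ge8c$.
\end{proof}

\section{An arrangement without tetrahedra}\label{sec:proof}

\begin{proof}[Proof of Theorem~A]
Start with the arrangement of Proposition~\ref{prop:supply}. We will replace only planes that carry facets of
tetrahedra. They are not frozen, so they contain no multiple point. Each member of $\mathcal S_1\cup\mathcal S_2$ is
used at most once. By Lemma~\ref{lem:carry} and Proposition~\ref{prop:isolate}(d), property (c) of
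Proposition~\ref{prop:supply} continues to hold for the unused members and for every plane that still has to be
replaced.

\emph{Separating the tetrahedra.} Suppose that a plane $X$ carries facets of two tetrahedra $T$ and $T'$. Lift both
to the positive side of $\widetilde X$. Their facets are different triangles on $\widetilde X$, so one of the other
three planes of $T$, say $Y$, separates them. Replace $Y$ by $\M(E)$, using one capsule from the supply. Then
replace $X$ by $\M_0$, carried by the new payload (Corollary~\ref{cor:capsule}). The two triangles lie on different
sides of the band of this payload, so their highest sheets are different.

This step creates no tetrahedron, and it strictly refines the partition of the facets of tetrahedra according to
their planes. After at most $4\tau$ steps, no plane carries facets of two tetrahedra.

\emph{Isolating them.} Apply Proposition~\ref{prop:isolate} to each tetrahedron in turn. This uses at most $4\tau$
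further capsules, so the supply suffices. A tetrahedron that has been isolated stays so, because the later
replacements deform its neighbours only slightly, do not lower their numbers of facets, and create no tetrahedra.

\emph{Contracting them.} The closed tetrahedra are now pairwise disjoint, since they have no common planes and their
vertices are not multiple points. So they have disjoint ball neighbourhoods, each of which meets only four planes.
In each ball move one of these planes until it passes through the common point of the other three. This is a
mutation stopped halfway; see~\cite[Sect.~7.3]{BLSWZ}. The result is an arrangement, its new multiple points lie on
exactly four planes, and its topes are the old topes other than the tetrahedra.

The facets of a tope correspond to the topes that differ from it in exactly one sign. So a neighbour of a
tetrahedron loses one of its at least six facets. Every other remaining cell keeps its facets, of which there are at
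least five.
\end{proof}

\begin{proof}[Proof of Theorem~B]
In rank at most $2$ every tope is simplicial, and in rank $3$ a simplicial tope exists by~\cite{Levi}. Theorem~A
gives a simple oriented matroid of rank $4$ all of whose topes have at least five facets. Adding a coloop preserves
simplicity and raises both the rank and the number of facets of every tope by one. So for every $r\ge4$ there is a
simple oriented matroid of rank $r$ all of whose topes have at least $r+1$ facets.
\end{proof}

\part*{Concluding remarks}

\section{Remarks and open problems}\label{sec:remarks}

\begin{enumerate}
\item \emph{The uniform case.} Is there a uniform oriented matroid of rank $4$ without a mutation? Multiple points
enter our construction twice: where several bundles share a capsule, and where the tetrahedra are contracted. The
models of Section~\ref{sec:models} and the isolation of Section~\ref{sec:isolate} preserve uniformity.
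\item \emph{Size.} What is the least number of pseudoplanes in an arrangement without tetrahedra? We have not tried
to keep this number small. Each application of Proposition~\ref{prop:payload} uses exponentially many helpers, and
we apply it twice in succession.
\item \emph{Facets in higher rank.} Let $\delta(r)$ be the largest number such that some simple oriented matroid of
rank $r$ has at least $\delta(r)$ facets at every tope, as in~\cite{GK}. We now know that $\delta(3)=3$ and
$\delta(4)=5$, and both values attain the upper bound $2r-3$. Is $\delta(5)$ equal to $6$ or to $7$?
\end{enumerate}

\end{document}
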